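\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amssymb}
\def\N{\mathbb N}
\def\I{\mathbb I}
\newtheorem{lem}{Lemma}[section]
\newtheorem{pro}[lem]{Proposition}
\newtheorem{thm}[lem]{Theorem}
\theoremstyle{remark}
\newtheorem{rem}{Remark}
\numberwithin{equation}{section}

\begin{document}
\title[Khintchine spectrum for arbitrary growth]{On the Khintchine spectrum in continued fractions for arbitrary growth rates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Write $[a_1(x),a_2(x),\cdots]$ for the continued fraction of an irrational $x\in(0,1)$. We determine the Hausdorff and packing dimensions of
$$E(\psi)=\Big\{x:\ \lim_{n\to\infty}\frac1{\psi(n)}\sum_{j=1}^n\log a_j(x)=1\Big\}$$
for every positive function $\psi$. This removes the hypothesis $\psi(n)/n\to\infty$ from a theorem of Fan, Liao, Wang and Wu. We also prove that the dimension of any union of such sets, countable or not, is the supremum of their dimensions. As applications, we find the upper and lower Khintchine spectra for every $\psi$, and their joint spectrum when $\psi(n)/n\to\infty$.
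\end{abstract}

\maketitle

\section{Introduction}

Let $\I$ be the set of irrational numbers in $(0,1)$, and let $T(x)=1/x-\lfloor 1/x\rfloor$ be the Gauss map. A point $x\in\I$ has the partial quotients $a_n(x)=\lfloor 1/T^{n-1}(x)\rfloor$ and the convergents $p_n/q_n=[a_1,\cdots,a_n]$. Put
$$S_n(x)=\log a_1(x)+\cdots+\log a_n(x).$$
We study the points at which these sums grow at a given rate $\psi:\N\to(0,\infty)$, that is, the set
$$E(\psi)=\Big\{x\in\I:\ \lim_{n\to\infty}\frac{S_n(x)}{\psi(n)}=1\Big\}.$$
Call two functions \emph{equivalent} when their ratio tends to $1$. Equivalent functions define the same set.

The Hausdorff dimension of $E(\psi)$ is known when $\psi(n)/n$ has a limit. A finite limit $\xi$ leads to the Khintchine spectrum
$$\kappa(\xi)=\dim_H\{x\in\I: S_n(x)/n\to\xi\},$$
found by Fan, Liao, Wang and Wu \cite{F09}; see \cite{IJ} for other Birkhoff averages. For an infinite limit and non-decreasing $\psi$, the same authors \cite{F13} proved that
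\begin{equation}\label{fast}
\dim_HE(\psi)=\frac1{1+b},\qquad b=\limsup_{n\to\infty}\frac{\psi(n+1)}{\psi(n)}.
\end{equation}
Replacing the limit in $E(\psi)$ by the upper or the lower limit gives sets $\overline E(\psi)$ and $\underline E(\psi)$. The work of Liao and Rams \cite{LR}, completed by Fang, Shang and Wu \cite{FSW}, shows that if $\psi(n)/n\to\infty$, then
\begin{equation}\label{LR}
\dim_H\overline E(\psi)=\frac1{1+\liminf\psi(n)^{1/n}},\qquad
\dim_H\underline E(\psi)=\frac1{1+\limsup\psi(n)^{1/n}}.
\end{equation}
Fast spectra of Markov--R\'enyi maps are treated in \cite{FMWZ}, and a joint spectrum involving the irrationality exponent in \cite{CF}.

We give one formula for all $\psi$, however $\psi(n)/n$ oscillates. It uses the pressure function of \cite{F09},
$$P(s,t)=\lim_{n\to\infty}\frac1n\log\sum_{a_1,\cdots,a_n\in\N}\frac{(a_1\cdots a_n)^t}{q_n(a_1,\cdots,a_n)^{2s}}\qquad(0\le s\le1,\ t<2s-1),$$
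through its homogeneous Legendre transform
$$\Phi_s(u,v)=\inf_{t<2s-1}\{uP(s,t)-tv\}\qquad(u,v\ge0).$$
Let $\psi:\N\to[0,\infty)$ be non-decreasing, and set $\psi(0)=0$. For $n\ge m\ge1$, cut $[0,n]$ at the points $j_i=\lfloor in/m\rfloor$ and put
\begin{equation}\label{H}
H_{m,n}(s)=\sum_{i=1}^m\Phi_s\big(j_i-j_{i-1},\ \psi(j_i)-\psi(j_{i-1})\big).
\end{equation}
By Lemma \ref{phi} below, each of the equations
$$H_{m,n}(s)=s\big(\psi(n+1)-\psi(n)\big),\qquad H_{m,n}(s)=0$$
has exactly one root in $[0,1]$. Denote these roots by $s_{m,n}$ and $\bar s_{m,n}$ respectively, and define
$$d(\psi)=\inf_{m\ge1}\liminf_{n\to\infty}s_{m,n},\qquad D(\psi)=\inf_{m\ge1}\limsup_{n\to\infty}\bar s_{m,n}.$$
We write $\dim_P$ for the packing dimension.

\begin{thm}\label{t1}
Let $\psi:\N\to(0,\infty)$ be any function. If $\psi$ is equivalent to an unbounded non-decreasing function $\tilde\psi$, then $E(\psi)\ne\emptyset$ and
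$$\dim_HE(\psi)=d(\tilde\psi),\qquad \dim_PE(\psi)=D(\tilde\psi).$$
Otherwise $E(\psi)$ is at most countable, and it is empty if $\psi(n)\to\infty$.
\end{thm}

\begin{rem}\label{r1}
If $\psi(n)=\xi n$, then $H_{m,n}(s)=n\Phi_s(1,\xi)$, and both dimensions equal the root of $\Phi_s(1,\xi)=0$. If $\psi(n)/n\to\infty$, then Lemma \ref{large} gives $d(\psi)=1/(1+b)$ and $D(\psi)=1/2$. Thus Theorem \ref{t1} contains both the formula for $\kappa$ and (\ref{fast}). The general answer cannot be guessed from these two cases. An example at the end of the paper shows that $E(\psi)$ may have dimension below $1/2$ although $\psi(n)/n$ stays as close as we like to the almost sure limit of $S_n/n$.
\end{rem}

The next theorem extends the formula to every set defined by a property of the sequence $(S_n(x))$ that is invariant under equivalence.

\begin{thm}\label{t2}
For every non-empty family $\Psi$ of positive functions on $\N$,
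$$\dim_H\bigcup_{\psi\in\Psi}E(\psi)=\sup_{\psi\in\Psi}\dim_HE(\psi),\qquad
\dim_P\bigcup_{\psi\in\Psi}E(\psi)=\sup_{\psi\in\Psi}\dim_PE(\psi).$$
\end{thm}

We compute the supremum in two situations. The first covers all the functions left out by (\ref{LR}).

\begin{thm}\label{t3}
For $\psi:\N\to(0,\infty)$, let $\underline\xi$ and $\overline\xi$ be the lower and upper limits of $\psi(n)/n$. Then $\dim_H\overline E(\psi)=\kappa(\underline\xi)$ if $\underline\xi<\infty$, and
$$\dim_H\underline E(\psi)=\begin{cases}\kappa(\overline\xi),&\text{if }\overline\xi<\infty,\\[1mm]
\big(1+\limsup\psi(n)^{1/n}\big)^{-1},&\text{if }\overline\xi=\infty.\end{cases}$$
\end{thm}

The second concerns the joint level sets
$$E(\psi;\alpha,\beta)=\Big\{x\in\I:\ \liminf_{n\to\infty}\frac{S_n(x)}{\psi(n)}=\alpha,\ \ \limsup_{n\to\infty}\frac{S_n(x)}{\psi(n)}=\beta\Big\}.$$
Theorems \ref{t1} and \ref{t2} always express their dimensions as suprema. For fast growth there is a closed form, which reduces to (\ref{fast}) when $\alpha=\beta$.

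\begin{thm}\label{t4}
Suppose that $\psi(n)/n\to\infty$ and $0<\alpha\le\beta<\infty$, and put $\rho=\beta/\alpha$. The set $E(\psi;\alpha,\beta)$ is non-empty if and only if
\begin{equation}\label{ne}
\limsup_{n\to\infty}\ \max_{j\le n}\frac{\psi(j)}{\psi(n)}\le\rho.
\end{equation}
In that case its packing dimension is $1/2$ and its Hausdorff dimension is $1/(1+b_\rho)$, where
$$b_\rho=\inf\Big\{c>1:\ \limsup_{n\to\infty}\ \sup_{k\ge0}\frac{\psi(n+k)}{c^k\psi(n)}\le\rho\Big\}\qquad(\inf\emptyset=\infty).$$
\end{thm}

\begin{rem}
Several ingredients come from earlier work. As in \cite{F13}, our covers merge the cylinders whose last partial quotient is large. Pressure equations with a term for a large partial quotient appear in \cite{WW,FMZ}. The closest result of this kind, due to Fang, Moreira and Zhang \cite{FMZ}, prescribes individual partial quotients along a sparse sequence and assumes that their growth rates converge. Theorem \ref{t2} is in the spirit of Bowen's entropy bound \cite{Bo} and of the variational principle in \cite{DFSU}. What handles a general $\psi$ here is a counting estimate uniform over all slopes from $0$ to $\infty$ (Lemma \ref{count}), together with a division of $\N$ into blocks adapted to $\psi$ (Lemma \ref{blocks}).
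\end{rem}

\section{Preliminary}

We collect the standard estimates for cylinders, and then show that $\Phi_s$ measures the weight of the words with a given product.

For a word $w=(a_1,\cdots,a_n)$, write $q(w)=q_n(a_1,\cdots,a_n)$ and $S(w)=\sum_j\log a_j$. The cylinder $I(w)$ is the interval of points whose expansion starts with $w$. For the empty word, $q=1$, $S=0$ and $I=[0,1)$. The word formed by the first $n$ partial quotients of $x$ is $x|_n$, and $|A|$ is the diameter of a set $A$.

\begin{pro}[see \cite{Kh}]
For $w\in\N^n$, any word $w'$ and any real $A>0$,
\begin{gather}
\tfrac12q(w)^{-2}\le|I(w)|\le q(w)^{-2},\qquad q(w)q(w')\le q(ww')\le2q(w)q(w'),\label{c1}\\
\max\{e^{S(w)},2^{(n-1)/2}\}\le q(w)\le2^ne^{S(w)},\label{c2}\\
\big|\{x\in I(w)\cap\I:\ a_{n+1}(x)\ge A\}\big|\le A^{-1}q(w)^{-2}.\label{c3}
\end{gather}
\end{pro}

In particular, (\ref{c2}) gives
\begin{equation}\label{c4}
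\tfrac12e^{(n+S(w))/3}\le q(w)^2\le e^{2(n+S(w))}.
\end{equation}
For real $A\ge1$, the interval $(A/2,A]$ contains at least $A/4$ integers. Hence, for $0\le s\le1$,
\begin{equation}\label{c5}
\sum_{A/2<a\le A}q(wa)^{-2s}\ge\tfrac1{16}A^{1-2s}q(w)^{-2s}.
\end{equation}
Let $Z_n(s,t)=\sum_{w\in\N^n}q(w)^{-2s}e^{tS(w)}$, which is finite for $t<2s-1$. By (\ref{c1}), $\frac14Z_nZ_k\le Z_{n+k}\le Z_nZ_k$. So $P(s,t)$ exists and is finite, and
\begin{equation}\label{Z}
Z_n(s,t)\le4e^{nP(s,t)}.
\end{equation}
Put $\gamma=\log\frac{1+\sqrt5}2$ and
$$\Lambda_s(u,v)=-2s\gamma u+(1-2s)v,\qquad R_s=\Phi_s-\Lambda_s.$$

\begin{lem}\label{phi}
{\rm(a)} On $[0,\infty)^2$, the functions $\Phi_s$ and $R_s$ are positively homogeneous, superadditive, concave and continuous. Moreover, $R_s$ is non-negative, vanishes on both axes and is non-decreasing in each variable. In particular, $\Phi_s(u,v+h)\ge\Phi_s(u,v)-h$ for $h\ge0$.

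{\rm(b)} We have $\Phi_0\ge0\ge\Phi_1$, and for $0\le s<s'\le1$,
$$\tfrac13(s'-s)(u+v)\le\Phi_s(u,v)-\Phi_{s'}(u,v)\le2(s'-s)(u+v).$$
\end{lem}

\begin{proof}
(a) As an infimum of linear functions, $\Phi_s$ is homogeneous, superadditive, concave and upper semicontinuous. The minimum of $q$ on $\N^n$ is $q(1,\cdots,1)=e^{n\gamma+O(1)}$. Hence $P(s,t)\ge-2s\gamma$, and $P(s,t)\le-2s\gamma+\log\zeta(-t)$ for $t<-1$. It follows that $\Phi_s\ge\Lambda_s$, with equality on the axes. Together with upper semicontinuity, this gives continuity at the points of the axes. Elsewhere continuity follows from concavity. Finally, a non-negative superadditive function is non-decreasing.

(b) We have $P(0,t)=\log\zeta(-t)>0$ for $t<-1$, and $P(1,0)=0$ by (\ref{c1}). This proves the first claim. With $\delta=s'-s$, (\ref{c4}) gives
$$P(s',t+\delta/3)\le P(s,t)-\delta/3,\qquad P(s',t+2\delta)\ge P(s,t)-2\delta.$$
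Insert these in the definition of $\Phi_{s'}$ and take the infimum over $t<2s-1$.
\end{proof}

By the lemma, $\Phi_s(u,v)$ is uniformly continuous in $(s,u,v)\in[0,1]^3$. By homogeneity, there is a bounded non-decreasing function $\omega$, with $\omega(\delta)\to0$ as $\delta\to0$, such that for all $s\in[0,1]$, $M>0$ and $u,v,v'\in[0,M]$,
\begin{align}
|\Phi_s(u,v)-\Phi_s(u,v')|&\le\omega(\delta)M&&\text{if }|v-v'|\le\delta M,\label{m1}\\
R_s(u,v)&\le\omega(\delta)M&&\text{if }\min\{u,v\}\le\delta M.\label{m2}
\end{align}

For $\ell\in\N$ and real $v\ge0$, define
$$W_s(\ell,v)=\sum_{w\in\N^\ell:\ v-1<S(w)\le v}q(w)^{-2s}.$$

\begin{lem}\label{count}
For $s\in[0,1]$ and $\eta>0$ there is $C_\eta$ such that, for all $\ell\ge1$ and $v\ge0$,
$$\Phi_s(\ell,v)-\eta(\ell+v)-C_\eta\le\log W_s(\ell,v)\le\Phi_s(\ell,v)+3.$$
\end{lem}

\begin{proof}
If $t<2s-1$ and $v-1<S(w)\le v$, then $t(v-S(w))\le1$. So $W_s(\ell,v)\le e^{1-tv}Z_\ell(s,t)$, and (\ref{Z}) gives the upper estimate.

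For the lower estimate we adapt the subadditive proof of Cram\'er's theorem (see \cite[Section 6.1]{DZ}). Put
$$V(\ell,v)=\sum_{w\in\N^\ell:\ S(w)\le v}q(w)^{-2s}e^{(2s-1)S(w)},\qquad V(0,v)=1.$$
Summing over the last letter gives $V(\ell,v)\le(1+v)V(\ell-1,v)$. Applying (\ref{c5}) with $A=e^{v-S(w)}$ to the words counted by $V(\ell-1,v)$, we get
\begin{equation}\label{WV}
W_s(\ell,v)\ge\frac{e^{(1-2s)v}}{16}V(\ell-1,v)\ge\frac{e^{(1-2s)v}}{16(1+v)}V(\ell,v).
\end{equation}
For $\xi\ge0$, let $g_\ell(\xi)=\frac1\ell\log\big(V(\ell,\ell\xi)/4\big)$ and
$$G(\xi)=\Phi_s(1,\xi)-(1-2s)\xi=\inf_{\lambda>0}\{P(s,2s-1-\lambda)+\lambda\xi\}.$$
By (\ref{c1}), $\log(V/4)$ is superadditive in $(\ell,v)$. Hence $g=\lim g_\ell=\sup g_\ell$ exists and is midpoint concave. Since $V(\ell,v)\le e^{\lambda v}Z_\ell(s,2s-1-\lambda)$, we have $g\le G$. Being also non-decreasing, $g$ is concave.

We claim that $g=G$. Both equal $-2s\gamma$ at $0$. Given $\xi>0$, let $\lambda\ge0$ be the slope of a supporting line of $g$ at $\xi$. Then $V(\ell,v)\le4e^{\ell(g(\xi)-\lambda\xi)+\lambda v}$ for all $\ell$ and $v$. Thus, for $\lambda'>\lambda$,
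$$Z_\ell(s,2s-1-\lambda')\le\sum_{j\ge0}e^{-\lambda'j}V(\ell,j+1)\le Ce^{\ell(g(\xi)-\lambda\xi)},$$
with $C$ independent of $\ell$. So $G(\xi)\le g(\xi)+(\lambda'-\lambda)\xi$, and the claim follows on letting $\lambda'\to\lambda$.

As $\xi\to\infty$, we have $G(\xi)/\xi=\Phi_s(1/\xi,1)-\Phi_s(0,1)\to0$. Also $g_\ell(\xi)\ge g_\ell(0)\ge-3$. Hence there is $M$ such that $G(\xi)-g_\ell(\xi)\le\eta\xi/2$ for all $\xi\ge M$ and all $\ell$. On $[0,M]$ the monotone functions $g_\ell$ converge to the continuous function $G$, so they converge uniformly. Therefore
$$\log V(\ell,v)\ge\ell G(v/\ell)-\tfrac\eta2(\ell+v)-C$$
for all $\ell$ and $v$, where $C$ accounts for the finitely many small $\ell$. Combine this with (\ref{WV}).
\end{proof}

Fix $s$ and $m$. Given $w\in\N^n$ with $n\ge m$, cut it at the places $\lfloor in/m\rfloor$ into words $w_1,\cdots,w_m$ of lengths $\ell_1,\cdots,\ell_m$, and put $h_m(w)=\sum_i\Phi_s(\ell_i,S(w_i))$.

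\begin{lem}\label{sum}
For every $\sigma>s$, we have $\displaystyle\sum_{n\ge m}\sum_{w\in\N^n}q(w)^{-2\sigma}e^{-h_m(w)}<\infty$.
\end{lem}

\begin{proof}
Let $\eta=(\sigma-s)/9$. If $w\in\N^\ell$ and $j=\lceil S(w)\rceil$, then (\ref{m1}) gives $\Phi_s(\ell,j)\le\Phi_s(\ell,S(w))+\eta(\ell+j)+O(1)$. Group the words according to $j$ and use the upper estimate of Lemma \ref{count}. We obtain
$$\sum_{w\in\N^\ell}q(w)^{-2s}e^{-\Phi_s(\ell,S(w))-3\eta(\ell+S(w))}\le C\sum_{j\ge0}e^{-2\eta(\ell+j)}\le C'e^{-2\eta\ell}.$$
For $w\in\N^n$, (\ref{c1}) and (\ref{c4}) give
$$q(w)^{-2\sigma}\le2^{\sigma-s}\prod_{i=1}^mq(w_i)^{-2s}e^{-3\eta(\ell_i+S(w_i))}.$$
So the sum over $\N^n$ in the statement is $O(e^{-2\eta n})$.
\end{proof}

We use the mass distribution principle and the following fact \cite[Chapters 3 and 4]{Fa}: $\dim_PX$ is the infimum of $\sup_i\overline{\dim}_BX_i$ over the countable covers $\{X_i\}$ of $X$, where $\overline{\dim}_B$ is the upper box dimension. By Baire's theorem, a non-empty compact set $K$ therefore has $\dim_PK\ge s$ if $\overline{\dim}_B(K\cap O)\ge s$ for every open set $O$ meeting $K$.

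\section{Proof of Theorems \ref{t1} and \ref{t2}}

For $x\in\I$, let $\psi_x$ be the non-decreasing function $n\mapsto S_n(x)$. It is bounded only for the countably many $x$ whose partial quotients are eventually $1$. Since $x\in E(\psi)$ means that $\psi_x$ is equivalent to $\psi$, the last assertion of Theorem \ref{t1} follows.

For non-decreasing $\psi$, we write
$$\tau(n)=n+\psi(n),\qquad\Delta(n)=\psi(n+1)-\psi(n).$$

\begin{lem}\label{inv}
Equivalent unbounded non-decreasing functions have the same values of $d$ and $D$.
\end{lem}

\begin{proof}
For two such functions, $\max_{j\le n}|\psi(j)-\phi(j)|=o(\psi(n))$. Fix $m$. By (\ref{m1}), passing from $\psi$ to $\phi$ changes $H_{m,n}(s)$ by $o(\tau(n))$ and $H_{m,n}(s)-s\Delta(n)$ by $o(\tau(n)+\Delta(n))$, uniformly in $s$. By Lemma \ref{phi}(b), these two functions of $s$ decrease at rates at least $\tau(n)/3$ and $(\tau(n)+\Delta(n))/3$. So their roots change by $o(1)$.
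\end{proof}

We may thus suppose that $\psi$ is non-decreasing and unbounded, with $\psi(1)\ge1$.

\medskip
$\bullet$ {\sc Lower bound.} Fix $s\in[0,1]$. To an interval $[p,p']$ with integer endpoints, attach the vector $(p'-p,\psi(p')-\psi(p))$. The values of $\Phi_s$ and $R_s$ on the interval will mean their values at this vector. For a partition $\mathcal P$ of $[0,n]$ by integers, let $H(\mathcal P)$ be the sum of $\Phi_s$ over its intervals.

\medskip
Step i. {\bf Division into blocks.}

\begin{lem}\label{blocks}
Let $m(n)$ be integers with $1\le m(n)\le n$ and $m(n)\to\infty$. There are integers $0=n_0<n_1<\cdots$ such that:
\begin{enumerate}
\item[(i)] $k=o(\tau(n_k))$;
\item[(ii)] $n_{k+1}/n_k\to1$ and $\psi(n_{k+1})/\psi(n_k)\to1$ along those $k$ for which $n_{k+1}>n_k+1$;
\item[(iii)] the partitions $\mathcal P_n=\{n_k:n_k\le n\}\cup\{n\}$ satisfy
$$H(\mathcal P_n)\ge H_{m(n),n}(s)-o(\tau(n)).$$
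\end{enumerate}
\end{lem}

\begin{proof}
Put $\theta(n)=\log(n\psi(n))$. For integers $j\ge0$, let
$$\nu(j)=\min\Big\{j+1,\ \min_{n:\,\theta(n)\ge j}\big\lfloor\sqrt{m(n)}\big\rfloor\Big\}.$$
This sequence is non-decreasing and tends to infinity. Let $\mathcal G$ be the set of the numbers $j+i/\nu(j)$, with integers $j\ge0$ and $0\le i<\nu(j)$. The set $\{n_k\}$ consists of $0$, $1$, and both $n$ and $n+1$ whenever $(\theta(n),\theta(n+1)]$ meets $\mathcal G$. For integers $1\le a<n$,
\begin{equation}\label{num}
\#\{k:a<n_k<n\}\le2\,\#\big(\mathcal G\cap(\theta(a),\theta(n)]\big)\le2\big(\theta(n)-\theta(a)+2\big)\nu(\lfloor\theta(n)\rfloor).
\end{equation}
Taking $a=1$ gives $k=O(\log^2\tau(n_k))$, which proves (i).

If $n_{k+1}>n_k+1$, then $(\theta(n_k),\theta(n_{k+1})]$ does not meet $\mathcal G$. Its length is then at most $1/\nu(\lfloor\theta(n_k)\rfloor)$. This proves (ii).

For (iii), let $\mathcal U$ be the partition used in (\ref{H}) with $m=m(n)$. Call an interval of $\mathcal U$ \emph{cut} if its interior contains some $n_k$. Since $\Phi_s$ is superadditive, $\Lambda_s$ is additive and $R_s\ge0$,
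$$H(\mathcal P_n)\ge H(\mathcal P_n\cup\mathcal U)\ge H(\mathcal U)-\sum_{\text{cut intervals}}R_s.$$
Fix $L>0$. For large $n$, let $a$ be the largest integer with $\theta(a)\le\theta(n)-2L$. Then $\min\{a,\psi(a)\}\le e^{-L}\tau(n)$. By Lemma \ref{phi}(a) and (\ref{m2}), the cut intervals inside $[0,a]$ contribute at most
$$R_s(a,\psi(a))\le\omega(e^{-L})\tau(n).$$
The interior of any other cut interval contains $a$, or $a+1$, or some $n_k\in(a+1,n)$. By (\ref{num}), there are at most $2+(4L+4)\sqrt{m(n)}$ such intervals. Each has length at most $2n/m(n)$, so their total length is $o(n)$. They contribute at most $R_s(o(n),\psi(n))=o(\tau(n))$. As $L$ is arbitrary, (iii) follows.
\end{proof}

Step ii. {\bf A Cantor subset and a measure.} The function $m(n)$ will be chosen later. With $\{n_k\}$ from Lemma \ref{blocks}, set $\ell_k=n_k-n_{k-1}$, $v_k=\psi(n_k)-\psi(n_{k-1})$ and
$$K=\{x\in\I:\ \psi(n_k)-1<S_{n_k}(x)\le\psi(n_k)\ \text{ for all }k\ge1\}.$$
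By (ii) and the monotonicity of $S_n$ and $\psi$, we have $K\subset E(\psi)$.

A word of length $n_k$ is \emph{admissible of level $k$} if it meets the first $k$ of these conditions. Let $w$ be admissible of level $k-1$, and put $v=\psi(n_k)-S(w)\in[v_k,v_k+1)$. For $w'\in\N^{\ell_k}$, the word $ww'$ is admissible exactly when $v-1<S(w')\le v$. There are finitely many such $w'$, and $(1,\cdots,1,\lfloor e^v\rfloor)$ is one of them. So $K$ is compact and non-empty. In particular $E(\psi)\ne\emptyset$.

Define a probability measure $\mu$ on $K$ by
$$\mu(I(ww'))=\mu(I(w))\,\frac{q(w')^{-2s}}{W_s(\ell_k,v)}.$$
We have $\Phi_s(\ell_k,v)\ge\Phi_s(\ell_k,v_k)-1$. By Lemma \ref{count} and (\ref{c1}), for each $\eta>0$ and each admissible $w$ of level $k$,
$$\mu(I(w))\le4^kq(w)^{-2s}\exp\big(-H(\mathcal P_{n_k})+\eta\tau(n_k)+(C_\eta+1+\eta)k\big).$$
In view of (i), this gives, uniformly in $w$,
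\begin{equation}\label{mu}
\mu(I(w))\le q(w)^{-2s}\exp\big(-H(\mathcal P_{n_k})+o(\tau(n_k))\big).
\end{equation}

\medskip
Step iii. {\bf Hausdorff dimension of $K$.} Suppose that $0<s<s'<d(\psi)$, and let $c=(s'-s)/9$. Choose $N_1<N_2<\cdots$ with $s_{m,n}>s'$ for all $n\ge N_m$. Put $m(n)=m$ for $N_m\le n<N_{m+1}$, and $m(n)=1$ for $n<N_1$. By Lemma \ref{phi}(b),
$$H_{m(n),n}(s)\ge s\Delta(n)+3c\tau(n)\qquad(n\ge N_1).$$
So (iii) and (\ref{mu}) show that every admissible $w$ of level $k\ge0$ satisfies
\begin{equation}\label{mu2}
\mu(I(w))\ll q(w)^{-2s}e^{-s\Delta(n_k)-2c\tau(n_k)}.
\end{equation}
In this step, the constants implied by $\ll$ depend only on $\psi$, $s$, $s'$ and the blocks.

Let $U\subset(0,1)$ be an open interval with irrational endpoints $y$ and $z$. For $w\in\N^n$, $n\ge0$, let $Y(w)$ be the union of those cylinders $I(wa)$, $a\in\N$, which lie in $U$. (Unions of this form are also used in \cite{LZ}.) We claim that
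\begin{equation}\label{Y}
\mu(Y(w))\ll e^{-cn}|U|^s.
\end{equation}
We may assume that there is a point $x\in K\cap Y(w)$. Let $n_k\le n<n_{k+1}$.

{\bf Case 1.} $\ell_{k+1}>1$. By (ii), $\ell_{k+1}+v_{k+1}=o(\tau(n_k))$. We have
$$I(x|_{n_{k+1}})\subset Y(w)\subset I(x|_{n_k}).$$
The first inclusion, with (\ref{c1}) and (\ref{c4}), gives $|U|\gg q(x|_{n_k})^{-2}e^{-2(\ell_{k+1}+v_{k+1})}$. The second, with (\ref{mu2}), then gives
$$\mu(Y(w))\ll|U|^se^{2(\ell_{k+1}+v_{k+1})-2c\tau(n_k)}\ll e^{-cn}|U|^s.$$

{\bf Case 2.} $\ell_{k+1}=1$. Now $n=n_k$ and $w$ is admissible. The word $wa$ is admissible exactly when $e^{v-1}<a\le e^v$, where $v=\psi(n+1)-S(w)<\Delta(n)+1$. By (\ref{WV}), each such word has $\mu(I(wa))\ll e^{-v}\mu(I(w))$. Suppose that $N$ of these cylinders lie in $U$. Then $Ne^{-v}\le1$ and $|U|\ge\frac18Nq(w)^{-2}e^{-2v}$. By (\ref{mu2}),
$$\mu(Y(w))\ll(Ne^{-v})^s\,q(w)^{-2s}e^{-sv}e^{-cn}\ll e^{-cn}|U|^s.$$
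This proves (\ref{Y}).

For $x\in K\cap U$, let $n\ge0$ be the largest integer with $I(x|_n)\not\subset U$. This cylinder contains $y$ or $z$, so $x\in Y(y|_n)\cup Y(z|_n)$. Summing (\ref{Y}) over $n$ gives $\mu(U)\ll|U|^s$. The mass distribution principle yields $\dim_HK\ge s$. Hence $\dim_HE(\psi)\ge d(\psi)$.

\medskip
Step iv. {\bf Packing dimension of $K$.} Suppose instead that $0<s<s'<D(\psi)$, and again let $c=(s'-s)/9$. Choose $N_1<N_2<\cdots$ with $\bar s_{m,N_m}>s'$, and define $m(n)$ from these as before. Then $H(\mathcal P_n)\ge(3c-o(1))\tau(n)$ along $n=N_m$. If $n_k<n<n_{k+1}$, then by (ii) both $H(\mathcal P_n)-H(\mathcal P_{n_k})$ and $\tau(n)-\tau(n_k)$ are $o(\tau(n_k))$. So by (\ref{mu}) there are infinitely many $k$ such that
$$\mu(I(w))\le q(w)^{-2s}e^{-2c\tau(n_k)}\quad\text{for all admissible $w$ of level $k$}.$$

An open set $O$ meeting $K$ contains an admissible cylinder $I_0$, and $\mu(I_0)>0$. Take a large $k$ as above. The cylinders of level $k$ have lengths between $\frac12e^{-2\tau(n_k)}$ and $1$. Hence, for some $r$, those inside $I_0$ with length in $[r,er)$ have total mass at least $\mu(I_0)/(2\tau(n_k)+2)$. Each has mass at most $(2er)^se^{-2c\tau(n_k)}$, so there are at least $r^{-s}$ of them. They all meet $K$, and a set of diameter $r$ meets at most three of them. Since $r\to0$ as $k\to\infty$, we get $\overline{\dim}_B(K\cap O)\ge s$. Thus $\dim_PK\ge s$, and $\dim_PE(\psi)\ge D(\psi)$.

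\medskip
$\bullet$ {\sc Upper bound.} We prove an estimate valid for all sets.

\begin{pro}\label{up}
Every non-empty set $X\subset\I$ satisfies
$$\dim_HX\le\sup_{x\in X}d(\psi_x),\qquad\dim_PX\le\sup_{x\in X}D(\psi_x).$$
\end{pro}

\begin{proof}
For the function $\psi_x$, the quantity $H_{m,n}(s)$ equals $h_m(x|_n)$, and $\Delta(n)=\log a_{n+1}(x)$. In each inequality we may assume that the supremum is less than $1$. Take $s<\sigma<1$ with $s$ above that supremum.

\emph{Hausdorff dimension.} For each $x\in X$ there is $m$ such that $h_m(x|_n)<s\log a_{n+1}(x)$ for infinitely many $n$. So $x$ lies in infinitely many of the sets
$$J_m(w)=\big\{y\in I(w)\cap\I:\ a_{n+1}(y)\ge e^{h_m(w)/s}\big\}\qquad(w\in\N^n,\ n\ge m).$$
By (\ref{c3}) and (\ref{c1}),
$$|J_m(w)|^\sigma\le|J_m(w)|^s|I(w)|^{\sigma-s}\le q(w)^{-2\sigma}e^{-h_m(w)}.$$
By Lemma \ref{sum}, for each $m$ the points lying in infinitely many $J_m(w)$ form a set of zero $\sigma$-dimensional Hausdorff measure. Hence $\dim_HX\le\sigma$.

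\emph{Packing dimension.} Now $X$ is covered by the countably many sets
$$X'=\{x\in I(w_0)\cap\I:\ h_m(x|_n)\le0\text{ for all }n\ge N\}\qquad(N\ge m,\ w_0\in\N^N).$$
Fix one of them, and let $0<r<|I(w_0)|$. Each $x\in X'$ determines an $n\ge N$ with $|I(x|_{n+1})|\le r<|I(x|_n)|$. Group the points according to the word $w=x|_n$, and let $A=A(w)$ be the least value of $a_{n+1}$ in the group. By (\ref{c3}), the group is covered by $N_w\le1+(rAq(w)^2)^{-1}$ intervals of length $r$. Since $\frac18(Aq(w))^{-2}\le r\le q(w)^{-2}$, (\ref{c5}) gives
$$N_wr^\sigma\le q(w)^{-2\sigma}+8A^{1-2\sigma}q(w)^{-2\sigma}\le q(w)^{-2\sigma}+128\sum_{A/2<a\le A}q(wa)^{-2\sigma}.$$
Here $h_m(w)\le0$, and $h_m(wa)\le h_m(wA)+\log2\le\log2$ by Lemma \ref{phi}(a). Thus $r^\sigma\sum_wN_w$ is at most $257$ times the series in Lemma \ref{sum}, which does not depend on $r$. So $\overline{\dim}_BX'\le\sigma$, and $\dim_PX\le\sigma$.
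\end{proof}

By Lemma \ref{inv}, $d(\psi_x)=d(\psi)$ and $D(\psi_x)=D(\psi)$ for all $x\in E(\psi)$. Proposition \ref{up} now completes the proof of Theorem \ref{t1}.

For Theorem \ref{t2}, remove from the union the countably many $x$ with bounded $\psi_x$. If a remaining point $x$ lies in $E(\psi)$, then $d(\psi_x)=\dim_HE(\psi)$ and $D(\psi_x)=\dim_PE(\psi)$ by Theorem \ref{t1}. So Proposition \ref{up} bounds the dimensions of the union by the suprema. The reverse inequalities hold by inclusion.\hfill$\Box$

\section{Proof of Theorems \ref{t3} and \ref{t4}}

Let $\psi$ be non-decreasing. Write $\mathcal R_{m,n}(s)$ for the sum (\ref{H}) with $R_s$ in place of $\Phi_s$, so that $0\le\mathcal R_{m,n}(s)\le R_s(n,\psi(n))$. As $H_{m,n}(s)=\Lambda_s(n,\psi(n))+\mathcal R_{m,n}(s)$, the equations for the two roots read
\begin{equation}\label{roots}
s_{m,n}=\frac{\psi(n)+\mathcal R_{m,n}(s_{m,n})}{\psi(n)+\psi(n+1)+2\gamma n},\qquad
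\bar s_{m,n}=\frac{\psi(n)+\mathcal R_{m,n}(\bar s_{m,n})}{2\psi(n)+2\gamma n}.
\end{equation}
Applying (\ref{m2}) with $M=\psi(n+1)$ and with $M=\psi(n)$, we obtain the following.

\begin{lem}\label{large}
Along any sequence on which $\psi(n+1)/n\to\infty$, we have
$$s_{m,n}=\frac{\psi(n)}{\psi(n)+\psi(n+1)}+o(1).$$
Along any sequence on which $\psi(n)/n\to\infty$, we have $\bar s_{m,n}\to1/2$.
\end{lem}

For the lower bounds we use an envelope taken from \cite{LR,FSW}. For $f:\N\to(0,\infty)$ and $1<c\le\infty$, put
$$f^{[c]}(n)=\sup_{j\ge1}f(j)\,c^{-\max\{j-n,0\}}.$$
Here $\infty^0=1$, so that $f^{[\infty]}(n)=\max_{j\le n}f(j)$.

\begin{lem}\label{env}
Let $f$ be unbounded, with $f(j)=o(c^j)$ if $c<\infty$. Then $f^{[c]}$ is non-decreasing and unbounded, $f^{[c]}(n+1)\le cf^{[c]}(n)$, and $f^{[c]}\ge f$ with equality infinitely often.
\end{lem}

\begin{proof}
Only the last point needs an argument. The supremum defining $f^{[c]}(n)$ is attained at some $j$, and then $f^{[c]}(j)\le c^{\max\{j-n,0\}}f^{[c]}(n)=f(j)$. As $f(j)\ge f^{[c]}(n)\to\infty$, infinitely many $j$ arise in this way.
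\end{proof}

\begin{proof}[Proof of Theorem \ref{t3}]
For $0\le\xi<\infty$, let $s(\xi)$ be the root of $\Phi_s(1,\xi)=0$, and put
$$X_\xi=\{x\in\I:\ \liminf S_n(x)/n\le\xi\le\limsup S_n(x)/n\}.$$
Let $x\in X_\xi$ and $0\le s<d(\psi_x)$. Taking $m=1$, we see that $\Phi_s(1,S_n(x)/n)>0$ for all large $n$. The set $\{v\ge0:\Phi_s(1,v)\ge0\}$ is a closed interval, so it contains $\xi$. Thus $s\le s(\xi)$, and Proposition \ref{up} gives $\dim_HX_\xi\le s(\xi)$. In particular $\kappa(0)=s(0)=0$. For $\xi>0$, we have $\kappa(\xi)=s(\xi)$ by Remark \ref{r1}.

If $\xi=\underline\xi<\infty$, then $\overline E(\psi)\subset X_\xi$. If moreover $\xi>0$, then $\overline E(\psi)$ contains every $x$ with $S_n(x)/n\to\xi$. So $\dim_H\overline E(\psi)=\kappa(\underline\xi)$. The same two inclusions hold for $\underline E(\psi)$ when $\xi=\overline\xi<\infty$.

Now let $\overline\xi=\infty$ and $B=\limsup\psi(n)^{1/n}\in[1,\infty]$. Take $x\in\underline E(\psi)$. Since $S_n(x)/n$ is unbounded, Lemma \ref{large} gives $d(\psi_x)\le1/2$. If $1<c<B$, then $S_n(x)/c^n$ is unbounded, so
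$$S_{n+1}(x)\ge\max\{cS_n(x),c^{n+1}\}$$
for infinitely many $n$. Lemma \ref{large} then gives $d(\psi_x)\le1/(1+c)$. By Proposition \ref{up}, $\dim_H\underline E(\psi)\le1/(1+B)$.

Conversely, let $B<c<\infty$, $f(n)=\psi(n)/n$ and $\phi(n)=nf^{[c]}(n)$. By Lemma \ref{env}, $\phi$ is increasing, $\phi(n)/n\to\infty$, $\limsup\phi(n+1)/\phi(n)\le c$ and $\liminf\phi(n)/\psi(n)=1$. Thus $E(\phi)\subset\underline E(\psi)$, and $\dim_HE(\phi)\ge1/(1+c)$ by (\ref{fast}). Let $c\to B$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t4}]
Let $x\in E(\psi;\alpha,\beta)$ and $0<\epsilon<\alpha$. For all large $n$,
$$(\alpha-\epsilon)\psi(n)\le S_n(x)\le(\beta+\epsilon)\psi(n).$$
Since $S_n(x)$ is non-decreasing and $\psi(n)\to\infty$, (\ref{ne}) follows. If $c>\limsup S_{n+1}(x)/S_n(x)$, then for all large $n$ and all $k\ge0$,
$$(\alpha-\epsilon)\psi(n+k)\le S_{n+k}(x)\le c^kS_n(x)\le c^k(\beta+\epsilon)\psi(n).$$
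Hence $c\ge b_\rho$. As $S_n(x)/n\to\infty$, Lemma \ref{large} gives $d(\psi_x)\le1/(1+b_\rho)$ and $D(\psi_x)=1/2$. The upper bounds follow from Proposition \ref{up}.

Now assume (\ref{ne}). Take $b_\rho<c<c'<\infty$ if $b_\rho$ is finite, and $c=c'=\infty$ otherwise. In the first case $\psi(j)=o(c^j)$, because some number below $c$ belongs to the set defining $b_\rho$. Let $L=\alpha\psi^{[c]}$. By Lemma \ref{env}, $L\ge\alpha\psi$ with equality infinitely often. By (\ref{ne}) and the choice of $c$,
$$\beta':=\limsup_{n\to\infty} L(n)/\psi(n)\le\beta.$$
It remains to raise this upper limit to $\beta$. Put $\lambda=\beta/\beta'\ge1$, and choose successively $j_1<r_1<j_2<r_2<\cdots$ such that
\begin{gather*}
L(j_i)=\alpha\psi(j_i),\qquad L(r_i)/\psi(r_i)\to\beta',\\
\lambda L(r_i)\,(c')^{-(r_i-j_i)}\le L(j_i),\qquad\lambda L(r_i)\le L(j_{i+1}).
\end{gather*}
The third condition holds for large $r_i$, because $L(n)=O(c^n)$ when $c$ is finite. Let $f=\lambda L$ on $\{r_i\}$ and $f=L$ elsewhere, and put $\phi=f^{[c']}$. Since $L^{[c']}=L$, we have $L\le\phi\le\lambda L$ and $\phi(r_i)=\lambda L(r_i)$. Also $\phi(j_i)=L(j_i)$. Indeed, $f(r_h)\le L(j_i)$ for $h<i$, while for $h\ge i$,
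$$f(r_h)(c')^{-(r_h-j_i)}\le L(j_h)(c')^{-(j_h-j_i)}\le L(j_i).$$
So $\phi/\psi$ has lower limit $\alpha$ and upper limit $\beta$, and $E(\phi)\subset E(\psi;\alpha,\beta)$. By Theorem \ref{t1} and Lemma \ref{large}, $E(\phi)$ is non-empty, has packing dimension $1/2$ and has Hausdorff dimension at least $1/(1+c')$. Let $c'\to b_\rho$.
\end{proof}

\noindent{\it Final remark}: Two step functions illustrate the results. First, fix $\xi>0$ and $\lambda>1$, and let
$$\psi(n)=\xi\lambda^k\qquad\text{for }\lambda^k\le n<\lambda^{k+1}.$$
This function is constant on all but $O(\log2m)$ of the $m$ intervals in (\ref{H}). By (\ref{m2}), $\mathcal R_{m,n}(s)/\tau(n)\to0$ as $m\to\infty$, uniformly in $s$ and $n\ge m$. So the terms $\mathcal R_{m,n}$ in (\ref{roots}) do not affect $d(\psi)$ or $D(\psi)$. The lower limit is approached just before the jumps of $\psi$, and the upper limit at the jumps. We find
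$$\dim_HE(\psi)=\frac{\xi}{(1+\lambda)\xi+2\gamma\lambda},\qquad\dim_PE(\psi)=\frac{\xi}{2\xi+2\gamma}.$$
Both values are below $1/2$. Now let $\xi$ be the almost sure limit of $S_n/n$, and let $\lambda$ be close to $1$. Then $\psi(n)$ is always within a factor $\lambda$ of $\xi n$, whose level set has full Lebesgue measure.

Second, let $\psi(n)=4^k$ for $2^k\le n<2^{k+1}$. Then $b_\rho=\max\{1,4/\rho\}$, and Theorem \ref{t4} gives
$$\dim_HE(\psi;\alpha,\beta)=\min\Big\{\frac12,\ \frac{\beta}{4\alpha+\beta}\Big\}.$$
As $\beta/\alpha$ grows, this takes every value between the $1/5$ given by (\ref{fast}) and the $1/2$ given by (\ref{LR}).

\end{document}
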